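\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cro}{cr}

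\begin{document}
\title[Betti numbers of dense random clique complexes]{Law of large numbers for Betti numbers of dense random clique complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of random clique complexes are known to first order in each fixed dimension. This says nothing about the clique complex of a uniformly chosen graph, most of whose simplices have dimension of order $\log n$. We prove a law of large numbers for every edge probability $p\ge n^{-o(1)}$ bounded away from one. To first order in the number of simplices, the real homology is carried by a single dimension, and its size is given by a Jacobi theta function that oscillates with $n$. The empirical spectral distributions of the Laplacians converge to a $q$-deformation of the Marchenko--Pastur law. The same limits hold for a large class of homogeneous and spatially independent random simplicial complexes of growing dimension. For constant $p$, we also prove that a law of large numbers holds over every coefficient field.
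\end{abstract}

\maketitle

\section{Introduction}
The simplices of the \textit{clique complex} of a graph are the vertex sets of its complete subgraphs. Applied to the Erd\H os--R\'enyi graph $G(n,p)$, this construction gives the random clique complex $C(n,p)$ of Kahle~\cite{K09}. For $p=1/2$, it is the uniform distribution on the flag complexes with vertex set $[n]\coloneqq\{1,\ldots,n\}$. To ask for the Betti numbers of a typical flag complex is therefore to ask for those of $C(n,1/2)$.

In a fixed dimension $k$, much is known. The $k$th real homology appears around $p=n^{-1/k}$ and disappears around $p=n^{-1/(k+1)}$ (\cite{K09},~\cite{K14a}). Well inside this range, the $k$-simplices outnumber all other simplices, and the Morse inequality
\begin{equation}\label{eq:Morse}
f_k-f_{k-1}-f_{k+1}\le\beta_k\le f_k
\end{equation}
determines the reduced Betti number $\beta_k$ to first order. Here, $f_k$ is the number of $k$-simplices. At the upper end of the range, $f_k$ and $f_{k+1}$ are comparable. Kanazawa treated this case by extending the work of Linial and Peled~\cite{LP} on Linial--Meshulam complexes.
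\begin{theorem}[Kanazawa~\cite{Kan}]\label{thm:fixed}
Let $k\ge0$ and $\lambda>0$ be fixed, and let $C_n\sim C(n,p)$ with $np^{k+1}=\lambda$. Then, $\beta_k(C_n)/\E f_k(C_n)$ converges in $L^r$, for every $r\in[1,\infty)$, to the maximum of
\[
t+\lambda t(1-t)^{k+1}-\frac\lambda{k+2}\bigl(1-(1-t)^{k+2}\bigr)
\]
over the solutions $t\in[0,1]$ of $t=\exp(-\lambda(1-t)^{k+1})$.
\end{theorem}
See~\cite{HK} for limit theorems on persistent homology. Theorem~\ref{thm:fixed} rests on the fact that the complex is locally a tree of bounded mean degree. For constant $p$, the relevant dimension tends to infinity, and so do the degrees. A typical simplex lies in many short cycles, and any bounded number of face numbers around the largest one are of the same order. For $p\ge1/4$, the left-hand side of~\eqref{eq:Morse} is never positive to first order. Kahle~\cite{K14b} observed in experiments that the expected Euler characteristic predicts the Betti numbers well. As far as we know, however, their asymptotics have not been determined for any constant $p\in(0,1)$. The aim of this paper is to determine them.

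For $C_n\sim C(n,p)$, put
\[
\rho_k\coloneqq\frac{\E f_{k+1}(C_n)}{\E f_k(C_n)}=\frac{(n-k-1)p^{k+1}}{k+2}.
\]
Let $k_n$ be the smallest $k$ with $\rho_k\le1$, and set $c_n\coloneqq\rho_{k_n}$. Then, $F_n\coloneqq\E f_{k_n}(C_n)$ is the largest expected face number. For $c>0$ and $s\in[0,1]$, we define
\begin{equation}\label{eq:Theta}
\Theta(c,s)\coloneqq\begin{cases}
\prod_{i=0}^\infty(1-s^{i+1})(1-cs^i)(1-s^{i+1}/c)&(s<c<1),\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Our first result is the following.
\begin{theorem}\label{thm:clique}
Let $C_n\sim C(n,p)$, where $p\ge n^{-o(1)}$ and $\limsup_{n\to\infty}p<1$. Then,
\[
\lim_{n\to\infty}\E\biggl[\biggl|\frac{\beta_{k_n}(C_n)}{F_n}-\Theta(c_n,p)\biggr|\biggr]=0
\quad\text{and}\quad
\lim_{n\to\infty}\frac1{F_n}\E\Biggl[\sum_{j\neq k_n}\beta_j(C_n)\Biggr]=0.
\]
\end{theorem}
For $p=1/2$, we have $k_n=\log_2n-\log_2\log_2n+O(1)$. While $k_n$ stays constant, $c_n$ moves from about $1/2$ to $1$. During this time, $\Theta(c_n,1/2)$ rises from zero to $\Theta(2^{-1/2},1/2)=0.00487\ldots$ and returns to zero. The homology then passes to the next dimension.

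By the Jacobi triple product identity, the product in~\eqref{eq:Theta} equals $\sum_{j\in\Z}(-c)^js^{j(j-1)/2}$. Up to sign, this is the limit of the normalized reduced Euler characteristic $\tilde\chi$. The content of Theorem~\ref{thm:clique} is thus that there is no more homology than the Euler characteristic forces.
\begin{cor}\label{cor:Euler}
Let $p\in(0,1)$ be fixed. As $n\to\infty$ through a suitable set of natural density one,
\[
\frac{\beta_{k_n}(C_n)}{\sum_j\beta_j(C_n)}\to1\quad\text{and}\quad\frac{|\tilde\chi(C_n)|}{\sum_j\beta_j(C_n)}\to1\quad\text{in probability.}
\]
\end{cor}
We deduce these statements from a limit theorem for the homogeneous and spatially independent random simplicial complexes of~\cite{Kan} in growing dimension (Theorem~\ref{thm:main}). That theorem also identifies the limiting spectral distribution of the Laplacian.

Our second result concerns an arbitrary coefficient field $K$, for which spectral methods are not available.
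\begin{theorem}\label{thm:field}
Let $p\in(0,1)$ and a field $K$ be fixed. There is a continuous function $\Theta_K(\cdot,p)$ on $(0,\infty)$ with the following property. If $k=k(n)$ and $\rho_k\to c\in(0,\infty)$ along a sequence of $n$, then along that sequence,
\[
\E\biggl[\biggl|\frac{\beta_k(C_n;K)}{\E f_k(C_n)}-\Theta_K(c,p)\biggr|\biggr]\to0.
\]
Moreover, $\Theta_K(c,p)=\Theta(c,p)$ in characteristic zero, and $\Theta_K(c,p)\to\Theta(c,p)$ as the characteristic of $K$ tends to infinity.
\end{theorem}
We do not know whether $\Theta_K=\Theta$ in a fixed positive characteristic. Note also that all of our results are first-order statements. Where the limit is zero, we do not claim that the homology vanishes.

The proof of Theorem~\ref{thm:clique} computes the spectral measure of the Laplacian at a typical simplex by the method of moments. In fixed dimension, the closed walks that matter follow a tree (see~\cite{LP},~\cite{Kan}, and also~\cite{KR},~\cite{AKS} for semicircle laws). Here, walks that surround cycles contribute at leading order, and with signs. We sum them exactly and obtain the orthogonality measure of the $q$-Hermite polynomials, with $q=p$. This bounds the rank of each coboundary map from below. The bounds in adjacent dimensions then turn out to leave no room, because consecutive coboundary maps compose to zero.

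The link between crossings of pairings and $q$-Hermite polynomials is classical (\cite{ISV},~\cite{BS}), and Erd\H os and Schr\"oder~\cite{ES} used it for quantum spin glasses. The transfer operator on words in two letters in Section~\ref{ssec:sum} is adapted from the work of Berkooz, Brukner, Narovlansky, and Raz~\cite{BBNR} on the double-scaled supersymmetric SYK model. See also~\cite{BLY} for the count of zero-energy states in that model. Those papers concern Hamiltonians with independent random couplings, not simplicial complexes.

The remaining sections are arranged as follows. Section~2 fixes the basic definitions and introduces the limiting measures. Section~3 recalls the random model and estimates its face numbers. Section~4 proves the limit theorem for rooted spectral measures. Section~5 derives the general law of large numbers, Theorem~\ref{thm:clique}, and Corollary~\ref{cor:Euler}. Section~6 proves Theorem~\ref{thm:field}.

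\begin{notation}
Asymptotic notation refers to $n\to\infty$, and $n$ may be restricted to a subsequence. The dimension $k$ and all probabilities may depend on $n$. We write $(x)_j\coloneqq x(x-1)\cdots(x-j+1)$ and $x_+\coloneqq\max\{x,0\}$, and we set $0^0\coloneqq1$. The space of bounded continuous real functions on $\R$ is denoted by $C_b(\R)$.
\end{notation}

\section{Preliminaries}
\subsection{Simplicial cohomology}
Let $\triangle_n$ be the simplicial complex of all subsets of $[n]$, and let $X$ be a subcomplex. For $k\ge-1$, let $F_k(X)$ be the set of simplices of $X$ with $k+1$ vertices, and let $f_k(X)\coloneqq\#F_k(X)$. Over a field $K$, the cochain space $C^k(X)$ has a basis $(e_\tau)_{\tau\in F_k(X)}$, and the coboundary map $d_k\colon C^k(X)\to C^{k+1}(X)$ is given by
\begin{equation}\label{eq:d}
d_ke_\tau=\sum_{v\notin\tau,\ \tau\cup\{v\}\in X}(-1)^{\#\{u\in\tau\mid u<v\}}e_{\tau\cup\{v\}}.
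\end{equation}
Since $d_kd_{k-1}=0$, the reduced Betti number satisfies
\begin{equation}\label{eq:betti}
\beta_k(X;K)=f_k(X)-\rk d_k-\rk d_{k-1}\ge0.
\end{equation}
Until Section~6, we take $K=\R$ and omit it from the notation.

\subsection{Rooted spectral measure and empirical spectral distribution}
We declare the bases $(e_\tau)$ to be orthonormal. The \textit{up Laplacian} is $L_k\coloneqq d_k^*d_k$. For $k\ge1$ and $\tau\in F_k(X)$, the (normalized) \textit{rooted spectral measure} $\mu_{(X,\tau)}$ is the probability measure defined by
\[
\int g\,d\mu_{(X,\tau)}=\bigl(g(L_k/k)e_\tau,e_\tau\bigr).
\]
When $f_k(X)>0$, let $\mu_k(X)$ denote the empirical distribution of the eigenvalues of $L_k/k$. Then,
\begin{equation}\label{eq:trace}
f_k(X)\int g\,d\mu_k(X)=\tr g(L_k/k)=\sum_{\tau\in F_k(X)}\int g\,d\mu_{(X,\tau)}.
\end{equation}

\subsection{The limiting measures}
For $s\in[0,1]$, define polynomials $P_j$ by $P_{-1}=0$, $P_0=1$, and
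\begin{equation}\label{eq:Hermite}
xP_j(x)=P_{j+1}(x)+(1-s^j)P_{j-1}(x).
\end{equation}
These are the continuous $q$-Hermite polynomials with $q=s$. For $s<1$, they are orthogonal with respect to the probability measure $\nu_s$ on $[-2,2]$ that is the image, under $x=2\cos\theta$, of
\begin{equation}\label{eq:nu}
\frac1{2\pi}\prod_{i=0}^\infty(1-s^{i+1})\bigl|1-s^ie^{2\sqrt{-1}\theta}\bigr|^2\,d\theta
=\frac2\pi\sin\theta\sum_{j=0}^\infty(-1)^js^{j(j+1)/2}\sin((2j+1)\theta)\,d\theta
\end{equation}
on $[0,\pi]$ (see, e.g.,~\cite{ISV}). The equality in~\eqref{eq:nu} is the triple product identity. We set $\nu_1\coloneqq\delta_0$. In all cases,
\begin{equation}\label{eq:orth}
\int P_j\,d\nu_s=0\quad\text{for }j\ge1.
\end{equation}
For $c>0$, let $\nu_{c,s}$ be the image of $\nu_s$ under $x\mapsto1+c+\sqrt c\,x$, and put
\[
R(c,s)\coloneqq\int\frac c\lambda\,\nu_{c,s}(d\lambda).
\]
\begin{lemma}\label{lem:R}
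We have $R(c,s)\le1$ and $R(c,0)=\min\{c,1\}$. For $s>0$,
\begin{gather}
c-R(c,s)-cR(cs,s)=0\quad\text{if }c\le1,\label{eq:R1}\\
1-R(c,s)-(s/c)R(c/s,s)=\Theta(c,s)\quad\text{for every }c>0.\label{eq:R2}
\end{gather}
\end{lemma}
\begin{proof}
For $s=1$, everything follows from $R(c,1)=c/(1+c)$. Let $s<1$. For $0<z<1$, we have $\sin\theta/(1+z^2+2z\cos\theta)=\sum_{i\ge0}(-z)^i\sin((i+1)\theta)$. Hence,~\eqref{eq:nu} gives
\[
\int\frac{\nu_s(dx)}{1+z^2+zx}=\sum_{j=0}^\infty(-1)^js^{j(j+1)/2}z^{2j}.
\]
This extends to $z=1$ by dominated convergence, because the density in~\eqref{eq:nu} is $O(\sin^2\theta)$ and $1+z^2+2z\cos\theta\ge\sin^2\theta$. Put $b_j\coloneqq(-c)^js^{j(j-1)/2}$ for $j\in\Z$. Taking $z=c^{1/2}$ or $z=c^{-1/2}$, we obtain
\begin{equation}\label{eq:series}
R(c,s)=-\sum_{j\ge1}b_j\quad(c\le1),\qquad R(c,s)=\sum_{j\le0}b_j\quad(c\ge1).
\end{equation}
Both series alternate and have decreasing terms, which proves the first two claims.

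Now, let $s>0$. Shifting the index in~\eqref{eq:series} gives $cR(cs,s)=\sum_{j\ge2}b_j$ for $c\le1$, whence~\eqref{eq:R1}. In the same way, $(s/c)R(c/s,s)$ equals $\sum_{j\ge0}b_j$ for $c\le s$ and $-\sum_{j\le-1}b_j$ for $c\ge s$. Thus, the left-hand side of~\eqref{eq:R2} vanishes for $c\le s$ and for $c\ge1$. For $s<c<1$, it equals $\sum_{j\in\Z}b_j$, which is $\Theta(c,s)$ by the triple product identity.
\end{proof}
By Lemma~\ref{lem:R}, we can define a compactly supported probability measure
\begin{equation}\label{eq:mu}
\mu_{c,s}(d\lambda)\coloneqq(1-R(c,s))\,\delta_0(d\lambda)+\frac c\lambda\,\nu_{c,s}(d\lambda).
\end{equation}
It gives mass $R(c,s)$ to $(0,\infty)$. For $s<1$, its second part has the density
\[
\frac{\sqrt c}{\pi\lambda}\sum_{j=0}^\infty(-1)^js^{j(j+1)/2}\sin((2j+1)\theta)\quad\text{at }\lambda=1+c+2\sqrt c\cos\theta,\quad0<\theta<\pi.
\]
In particular, $\mu_{c,0}$ is the Marchenko--Pastur law.

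\section{Homogeneous and spatially independent random simplicial complexes}
\subsection{The model and its parameters}
A random subcomplex $X_n$ of $\triangle_n$ is \textit{homogeneous} if its law is invariant under permutations of $[n]$. It is \textit{spatially independent} if
\[
\P(Y_1\cup Y_2\subset X_n)\P(Y_1\cap Y_2\subset X_n)=\P(Y_1\subset X_n)\P(Y_2\subset X_n)
\]
for all subcomplexes $Y_1,Y_2$ of $\triangle_n$. By~\cite[Section~3]{Kan}, these two properties hold exactly when there are $p_0,\ldots,p_{n-1}\in[0,1]$ such that
\begin{equation}\label{eq:product}
\P(Y\subset X_n)=\prod_{\eta\in Y}p_{\dim\eta}\quad\text{for every subcomplex $Y$ of $\triangle_n$,}
\end{equation}
where $p_{-1}\coloneqq1$. Given a $(k+1)$-simplex $\sigma$ of $\triangle_n$ and distinct $u,v\in\sigma$, we put
\begin{equation}\label{eq:rs}
r_k\coloneqq\prod_{v\in\eta\subset\sigma}p_{\dim\eta},\qquad
s_k\coloneqq\prod_{\{u,v\}\subset\eta\subset\sigma}p_{\dim\eta},\qquad
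\rho_k\coloneqq\frac{(n-k-1)r_k}{k+2}.
\end{equation}
Thus, $r_k$ and $s_k$ are the conditional probabilities of $\{\sigma\in X_n\}$ given one and two of its $k$-dimensional faces, respectively, as in~\cite{Kan}. We have $\E f_{k+1}(X_n)=\rho_k\E f_k(X_n)$ and
\begin{equation}\label{eq:ratio}
\rho_k=\frac{(n-k-1)(k+1)}{(n-k)(k+2)}\,s_k\,\rho_{k-1}.
\end{equation}
The random clique complex has $p_1=p$ and $p_i=1$ for $i\neq1$. Hence, it has $r_k=p^{k+1}$ and $s_k=p$.

\begin{definition}\label{def:regime}
Let $c\in(0,\infty)$ and $s\in[0,1]$. We say that $(X_n,k)$ is in the \textit{$(c,s)$-regime} if $k\to\infty$, $\rho_k\to c$, and $s_k\to s$. When $s>0$, we also require that $s_{k+j}\to s$ for every fixed $j\in\Z$.
\end{definition}
In this regime, $n-k\to\infty$ because $r_k\le1$. If $s>0$, then~\eqref{eq:ratio} shows that $(X_n,k+j)$ is in the $(cs^j,s)$-regime for every fixed $j\in\Z$.

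\subsection{Estimates on the number of simplices}
For a $k$-simplex $\tau$ of $\triangle_n$, we write $\P_\tau\coloneqq\P(\cdot\mid\tau\in X_n)$, with expectation $\E_\tau$. This is well-defined when $\rho_k>0$.
\begin{lemma}\label{lem:ratio}
If $\rho_k>0$, then $\E|f_{k+1}(X_n)-\rho_kf_k(X_n)|\le\sqrt{\rho_k/(k+2)}\,\E f_k(X_n)$.
\end{lemma}
\begin{proof}
Let $\deg\tau$ be the number of $(k+1)$-simplices of $X_n$ containing $\tau$. Then, $(k+2)f_{k+1}(X_n)=\sum_{\tau\in F_k(X_n)}\deg\tau$. By~\eqref{eq:product}, $\deg\tau$ has the law $\Bin(n-k-1,r_k)$ under $\P_\tau$. Its mean is $(k+2)\rho_k$, and its variance is at most its mean.
\end{proof}
\begin{lemma}\label{lem:var}
Let $C_n\sim C(n,p)$ with $\limsup p<1$. If $k\to\infty$ and $\rho_{k-1}\ge\gamma$ for a constant $\gamma>0$, then
\[
\frac{\Var f_k(C_n)}{(\E f_k(C_n))^2}=O(k^4p^k).
\]
\end{lemma}
\begin{proof}
By~\eqref{eq:ratio}, $\rho_j\ge\gamma p^{-(k-1-j)}$ for $-1\le j\le k-1$. Hence, for $1\le i\le k+1$,
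\[
\E f_{i-1}(C_n)=\rho_{-1}\rho_0\cdots\rho_{i-2}\ge\gamma^ip^{-ik/2}.
\]
We sort pairs of $k$-simplices by the number $i$ of their common vertices. Pairs with $i\le1$ are independent. The ratio in question is therefore at most
\[
\sum_{i=2}^{k+1}\frac{\binom{k+1}i\binom{n-i}{k+1-i}}{\binom n{k+1}p^{\binom i2}}
=\sum_{i=2}^{k+1}\frac{\binom{k+1}i^2}{\E f_{i-1}(C_n)}
\le\sum_{i\ge2}\biggl(\frac{(k+1)^2p^{k/2}}\gamma\biggr)^i.\qedhere
\]
\end{proof}

\section{Limit theorem for rooted spectral measures}
\subsection{Statement of the result}
Throughout this section, $X_n$ is homogeneous and spatially independent, $(X_n,k)$ is in the $(c,s)$-regime, and $\tau$ is a $k$-simplex of $\triangle_n$. The following theorem takes the place of the local weak limit theorem used in fixed dimension.
\begin{theorem}\label{thm:rooted}
For every $g\in C_b(\R)$,
\[
\lim_{n\to\infty}\E_\tau\biggl[\biggl|\int g\,d\mu_{(X_n,\tau)}-\int g\,d\mu_{c,s}\biggr|\biggr]=0.
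\]
\end{theorem}
The proof occupies the rest of this section.

\subsection{Closed walks and pairings}
Fix $\ell\ge1$. A \textit{closed walk} of length $2\ell$ is a sequence
\[
W\colon\quad\tau=\tau_0\subset\tau_1\supset\tau_2\subset\cdots\subset\tau_{2\ell-1}\supset\tau_{2\ell}=\tau
\]
of simplices of $\triangle_n$ in which $\tau_t$ and $\tau_{t-1}$ differ by a single vertex $v_t$. A vertex is added at each odd time and removed at each even time. Every vertex occurs an even number of times in $(v_1,\ldots,v_{2\ell})$. Let $Y(W)$ be the complex of all faces of the $\tau_t$'s. By~\eqref{eq:d}, on the event $\{\tau\in X_n\}$,
\begin{equation}\label{eq:walks}
(L_k^\ell e_\tau,e_\tau)=\sum_W\sgn(W)1_{\{Y(W)\subset X_n\}},\qquad
\sgn(W)\coloneqq\prod_{t=1}^{2\ell}(-1)^{\#\{u\in\tau_{t-1}\mid u<v_t\}}.
\end{equation}

We call $W$ \textit{simple} if each vertex in $(v_1,\ldots,v_{2\ell})$ occurs exactly twice. Let $\Pi_\ell$ be the set of partitions of $[2\ell]$ into blocks consisting of one odd and one even number. A simple walk determines a pairing $\pi\in\Pi_\ell$, whose blocks are the pairs $\{a<b\}$ with $v_a=v_b$. We call a block, and also its vertex, a \textit{guest} if $a$ is odd and a \textit{host} if $a$ is even. A guest lies outside $\tau$, enters at time $a$, and leaves at time $b$. A host lies in $\tau$, leaves at time $a$, and returns at time $b$. Let $g(\pi)$ and $h(\pi)$ be the numbers of guests and hosts. The number of simple walks with pairing $\pi$ is
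\begin{equation}\label{eq:count}
(n-k-1)_{g(\pi)}(k+1)_{h(\pi)}.
\end{equation}

A \textit{crossing} of $\pi$ is an ordered pair of blocks $(\{a,b\},\{a',b'\})$ with $a<a'<b<b'$. Let $\cro(\pi)$ be the number of crossings. Let $\kappa(\pi)$ be the number of crossings whose first block is a host and whose second block is a guest.
\begin{lemma}\label{lem:sign}
A simple walk $W$ with pairing $\pi$ has $\sgn(W)=(-1)^{\cro(\pi)}$.
\end{lemma}
\begin{proof}
Modulo $2$, the exponent at time $t$ in~\eqref{eq:walks} is $\#\{u\in\tau\mid u<v_t\}+\#\{t'<t\mid v_{t'}<v_t\}$. The first terms cancel in pairs. Two vertices $u<v$ contribute to the sum of the second terms an odd number exact when they occur in the order $uvuv$ or $vuvu$.
\end{proof}
\begin{lemma}\label{lem:kappa}
If $\pi\in\Pi_\ell$ and $\kappa(\pi)=0$, then $\cro(\pi)=0$.
\end{lemma}
\begin{proof}
For a block $\{a<b\}$, the interval $(a,b)$ contains equally many odd and even numbers. Hence, among the blocks that cross $\{a,b\}$, as many have their odd element in $(a,b)$ as have their even element there. Sum this identity over all hosts $\{a,b\}$. A host--host crossing is counted once on each side. A host--guest crossing is counted on the odd side, and a guest--host crossing on the even side. Thus, $\kappa(\pi)=0$ implies that a guest and a host never cross.

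Suppose that there is a crossing, and let $\{a<b\}$ be the crossed block with the smallest $a$. The blocks crossing it all have the same type, and all have their smaller element in $(a,b)$. These elements have the same parity, which contradicts the identity above.
\end{proof}

\subsection{Estimates on the probability of a closed walk}
\begin{lemma}\label{lem:nonsimple}
The sum of $\P_\tau(Y(W)\subset X_n)$ over the non-simple closed walks of length $2\ell$ is $O(k^{\ell-1})$.
\end{lemma}
\begin{proof}
Suppose that $(v_1,\ldots,v_{2\ell})$ contains $g$ distinct vertices outside $\tau$ and $h$ distinct vertices of $\tau$. When a vertex $v_t\notin\tau$ enters for the first time, all faces of $\tau_t$ that contain it are new. By~\eqref{eq:product} and~\eqref{eq:rs}, they contribute a factor $r_k$. Hence, $\P_\tau(Y(W)\subset X_n)\le r_k^g$. There are $O((n-k-1)^gk^h)$ such walks, and $(n-k-1)r_k=O(k)$. Finally, a non-simple walk has $g+h\le\ell-1$.
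\end{proof}
\begin{lemma}\label{lem:simple}
Fix $\pi\in\Pi_\ell$. Uniformly over the simple walks $W$ with pairing $\pi$,
\[
\P_\tau(Y(W)\subset X_n)=r_k^{g(\pi)}\bigl(s^{\kappa(\pi)}+o(1)\bigr).
\]
\end{lemma}
\begin{proof}
Write $g$, $h$, and $\kappa$ for $g(\pi)$, $h(\pi)$, and $\kappa(\pi)$. New simplices appear only at odd times. As in the previous proof, the entries of the guests contribute exactly $r_k^g$.

First, let $s=0$. If $\kappa=0$, then $\pi$ has no crossing by Lemma~\ref{lem:kappa}. Hence, $\tau_b=\tau_{a-1}$ for every host $\{a<b\}$. The returns of the hosts create no new simplex, and the probability equals $r_k^g$. If $\kappa\ge1$, take a host--guest crossing $(\{a,b\},\{a',b'\})$. The vertices $v_a$ and $v_{a'}$ are first present together at time $b$. The faces of $\tau_b$ that contain both contribute a further factor $s_k=o(1)$.

Next, let $s>0$. Let $T$ be the set of vertices of $\tau$ that never leave, and put $m\coloneqq\#T=k+1-h$. The simplices of $Y(W)$ are the sets $S\cup T'$, where $T'\subset T$ and $S$ belongs to the complex $Z$ generated by the sets $\tau_t\setminus T$. Define
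\[
w_j\coloneqq\prod_{T'\subset T}p_{j+\#T'-1}\in[0,1].
\]
Then,~\eqref{eq:product} and~\eqref{eq:rs} give
\begin{equation}\label{eq:w}
\P_\tau(Y(W)\subset X_n)=\prod_{S\in Z,\ S\not\subset\tau}w_{\#S},\qquad
r_k=\prod_{i=0}^hw_{i+1}^{\binom hi},\qquad
s_{m+j}=\prod_{i=0}^jw_{i+2}^{\binom ji}.
\end{equation}
Since $s_{m+j}\to s>0$ for each fixed $j\ge0$, the last identity shows that $w_2\to s$ and that $w_j\to1$ for each fixed $j\ge3$. In particular, $r_k\sim w_1w_2^h$.

The first product in~\eqref{eq:w} has at most $2^\ell$ factors, and $g$ of them come from vertices. It remains to count the edges $S\in Z$ with $S\not\subset\tau$. We count each at its first appearance. An entering guest forms a new edge with each of the $h$ vertices of $\tau_{t-1}\setminus T$. A returning host forms a new edge exactly with those guests that are present and that entered during its absence. The total is $gh+\kappa$. Therefore,
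\[
\P_\tau(Y(W)\subset X_n)\sim w_1^gw_2^{gh+\kappa}\sim r_k^gs^\kappa.\qedhere
\]
\end{proof}

\subsection{The sum over pairings}\label{ssec:sum}
Define the weight $\omega(\pi)\coloneqq(-1)^{\cro(\pi)}c^{g(\pi)}s^{\kappa(\pi)}$.
\begin{prop}\label{prop:moments}
For every $\ell\ge1$,
\[
\sum_{\pi\in\Pi_\ell}\omega(\pi)=\int\lambda^\ell\,\mu_{c,s}(d\lambda).
\]
\end{prop}
\begin{proof}
We read a pairing from left to right. At each time, we record the open blocks, in the order of their opening, as a word in the letters $\sG$ (guest) and $\sH$ (host). For a word $y=y_1\cdots y_N$, let $y^{(i)}$ be the word with its $i$th letter deleted. On the vector space with the words as a basis, define linear maps by
\begin{align*}
Ay&\coloneqq c\,y\sG+\sum_{i\colon y_i=\sH}(-1)^{N-i}s^{\#\{j>i\mid y_j=\sG\}}\,y^{(i)},\\
By&\coloneqq y\sH+\sum_{i\colon y_i=\sG}(-1)^{N-i}\,y^{(i)}.
\end{align*}
At an odd time, a guest opens or a host closes. At an even time, a host opens or a guest closes. When the $i$th open block closes, it is the first block of exactly $N-i$ crossings, one for each later letter. Thus, $\sum_\pi\omega(\pi)$ is the coefficient of the empty word $\emptyset$ in $(BA)^\ell\emptyset$.

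Let $\mathcal N$ be the span of the words that have two equal adjacent letters. It is invariant under $A$ and $B$. Indeed, if $y_i=y_{i+1}$, then the terms $y^{(i)}$ and $y^{(i+1)}$ cancel whenever they occur, and all other terms keep the equal pair. The coefficient of $\emptyset$ vanishes on $\mathcal N$, so we may compute modulo $\mathcal N$.

Put $z_j\coloneqq(\sG\sH)^j\sG$ for $j\ge0$. Deleting an interior letter of an alternating word gives an element of $\mathcal N$. Hence, for $j\ge1$,
\[
Bz_j\equiv(\sG\sH)^{j+1}+(\sG\sH)^j+(\sH\sG)^j,\qquad
A(\sG\sH)^j\equiv cz_j+z_{j-1},\qquad
A(\sH\sG)^j\equiv-s^jz_{j-1}.
\]
Moreover, $Bz_0=\sG\sH+\emptyset$ and $A\emptyset=cz_0$. With $z_{-1}\coloneqq0$, it follows that
\[
ABz_j\equiv cz_{j+1}+(1+c)z_j+(1-s^j)z_{j-1}\quad\text{for }j\ge0.
\]
The sum in question is $c$ times the coefficient of $z_0$ in $(AB)^{\ell-1}z_0$. Identify $z_j$ with the polynomial $c^{-j/2}P_j(x)$. By~\eqref{eq:Hermite}, the map $AB$ becomes multiplication by $1+c+\sqrt c\,x$. By~\eqref{eq:orth}, taking the coefficient of $z_0$ becomes integration against $\nu_s$. Therefore,
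\[
\sum_{\pi\in\Pi_\ell}\omega(\pi)=c\int(1+c+\sqrt c\,x)^{\ell-1}\,\nu_s(dx),
\]
which is the $\ell$th moment of~\eqref{eq:mu}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rooted}}
Put $\xi_\ell\coloneqq k^{-\ell}(L_k^\ell e_\tau,e_\tau)$, which is the $\ell$th moment of $\mu_{(X_n,\tau)}$. Let $M_\ell$ be the $\ell$th moment of $\mu_{c,s}$. Since $n-k\to\infty$ and $(n-k-1)r_k/k\to c$, Eqs.~\eqref{eq:walks} and~\eqref{eq:count}, Lemmas~\ref{lem:sign},~\ref{lem:nonsimple}, and~\ref{lem:simple}, and Proposition~\ref{prop:moments} give
\[
\E_\tau[\xi_\ell]\to\sum_{\pi\in\Pi_\ell}\omega(\pi)=M_\ell.
\]

Likewise, $k^{2\ell}\xi_\ell^2$ is the sum in~\eqref{eq:walks} over the closed walks of length $4\ell$ with $\tau_{2\ell}=\tau$. The non-simple walks are again negligible. A simple walk satisfies $\tau_{2\ell}=\tau$ exactly when its pairing is the concatenation of two elements of $\Pi_\ell$. The weight $\omega$ is multiplicative under concatenation, so $\E_\tau[\xi_\ell^2]\to M_\ell^2$.

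Thus, $\xi_\ell\to M_\ell$ in probability for every $\ell$. Having compact support, $\mu_{c,s}$ is determined by its moments. By the method of moments, $\int g\,d\mu_{(X_n,\tau)}\to\int g\,d\mu_{c,s}$ in probability. Since $g$ is bounded, the convergence also holds in mean.\qed

\section{Convergence of Betti numbers and empirical spectral distributions}
\subsection{Statement of the result}
In this section, we abbreviate $f_j(X_n)$ and $\beta_j(X_n)$ to $f_j$ and $\beta_j$. For random variables $U_n$ and $V_n$, we write
\[
U_n\lesssim V_n\quad\text{if }\E[(U_n-V_n)_+]=o(\E f_k),\qquad
U_n\approx V_n\quad\text{if }\E|U_n-V_n|=o(\E f_k).
\]
\begin{theorem}\label{thm:main}
Let $X_n$ be a homogeneous and spatially independent random subcomplex of $\triangle_n$. If $(X_n,k)$ is in the $(c,s)$-regime, then the following $(1)$, $(2)$, and $(3)$ hold.
\begin{enumerate}
\item $\beta_k\approx\Theta(c,s)f_k$.
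\item $\rk d_k\approx R(c,s)f_k$.
\item For every $g\in C_b(\R)$, we have $\tr g(L_k/k)\approx f_k\int g\,d\mu_{c,s}$. In particular, if $f_k/\E f_k\to1$ in probability, then $\mu_k(X_n)$ converges weakly to $\mu_{c,s}$ in probability.
\end{enumerate}
\end{theorem}
\begin{example}[Random clique complex]
If $p\in(0,1)$ is fixed and $\rho_k\to c$, then $(C_n,k)$ is in the $(c,p)$-regime. By Lemma~\ref{lem:var}, the empirical spectral distribution of $L_k/k$ converges in probability to $\mu_{c,p}$.
\end{example}
\begin{example}[Random $d$-clique complex]
Fix $d\ge1$. Let $p_d=p$, and let $p_i=1$ for $i\neq d$. Then, $s_k=p^{\binom k{d-1}}$, and $\binom{k+j}{d-1}\sim\binom k{d-1}$ for fixed $j$. Hence, Theorem~\ref{thm:main} applies whenever $k\to\infty$, $\rho_k\to c$, and $s_k\to s$. The limits do not depend on $d$.
\end{example}
\begin{example}[Linial--Meshulam complex of growing dimension]
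Let $d\to\infty$ with $d=o(n)$. Let $p_i=1$ for $i<d$, $p_d=cd/n$, and $p_i=0$ for $i>d$. With $k=d-1$, we are in the $(c,0)$-regime. Thus, $\beta_{d-1}/\binom nd\to(1-c)_+$ in mean, and the limiting spectral distribution is the Marchenko--Pastur law.
\end{example}
\begin{rem}
The requirement on $s_{k+j}$ in Definition~\ref{def:regime} cannot be dropped. In the last example, take instead $n=2d$ and $p_d=1/4$. Then, $\rho_k\to1/4$ and $s_k=1/4$, and $\Theta(1/4,1/4)=0$. However, $\beta_k\ge\binom{n-1}d-f_d\approx f_k/4$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}~$(3)$ and lower estimate of the rank}
By~\eqref{eq:trace} and homogeneity,
\[
\E\biggl|\tr g(L_k/k)-f_k\int g\,d\mu_{c,s}\biggr|
\le\E f_k\cdot\E_\tau\biggl|\int g\,d\mu_{(X_n,\tau)}-\int g\,d\mu_{c,s}\biggr|.
\]
Hence,~(3) follows from Theorem~\ref{thm:rooted}.
\begin{prop}\label{prop:lower}
In the $(c,s)$-regime, $R(c,s)f_k\lesssim\rk d_k$.
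\end{prop}
\begin{proof}
For $\eps>0$, let $g_\eps(\lambda)\coloneqq\min\{1,|\lambda|/\eps\}$. Then,
\[
\rk d_k=\rk L_k\ge\tr g_\eps(L_k/k)\approx f_k\int g_\eps\,d\mu_{c,s}.
\]
As $\eps\to0$, the integral tends to $\mu_{c,s}((0,\infty))=R(c,s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~$(1)$ and~$(2)$}
Weak convergence alone gives no upper estimate of the rank. We obtain one by applying Proposition~\ref{prop:lower} in an adjacent dimension. By Lemma~\ref{lem:ratio}, $f_{k+1}\approx cf_k$.

First, let $s=0$. Since $\rk d_k\le\min\{f_k,f_{k+1}\}$ and $R(c,0)=\min\{1,c\}$, Proposition~\ref{prop:lower} gives~(2). By~\eqref{eq:ratio}, $\rho_{k-1}\to\infty$, so $\rk d_{k-1}\le f_{k-1}\approx0$. Thus, $\beta_k\approx(1-c)_+f_k$, which is~(1).

Next, let $s>0$. Then, $(X_n,k\pm1)$ is in the $(cs^{\pm1},s)$-regime, and $\E f_{k\pm1}$ is of the same order as $\E f_k$. Lemma~\ref{lem:ratio} also gives $f_{k-1}\approx(s/c)f_k$. If $c\le1$, then~\eqref{eq:betti}, Proposition~\ref{prop:lower}, and~\eqref{eq:R1} yield
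\[
\rk d_k\le f_{k+1}-\rk d_{k+1}\lesssim\bigl(c-cR(cs,s)\bigr)f_k=R(c,s)f_k.
\]
If $c\ge1$, then $\Theta(c,s)=0$, and we use~\eqref{eq:R2} instead:
\[
\rk d_k\le f_k-\rk d_{k-1}\lesssim\bigl(1-(s/c)R(c/s,s)\bigr)f_k=R(c,s)f_k.
\]
This proves~(2). Applying~(2) in dimensions $k$ and $k-1$, and then~\eqref{eq:R2}, we conclude that
\[
\beta_k=f_k-\rk d_k-\rk d_{k-1}\approx\bigl(1-R(c,s)-(s/c)R(c/s,s)\bigr)f_k=\Theta(c,s)f_k.
\]
This proves~(1).\qed

\subsection{Proof of Theorem~\ref{thm:clique} and Corollary~\ref{cor:Euler}}
\begin{proof}[Proof of Theorem~\ref{thm:clique}]
Write $k=k_n$. The assumptions on $p$ give $k\to\infty$ and $k=O(\log n)$. We have $\rho_k\le1<\rho_{k-1}$, and $\rho_j\le p\rho_{j-1}$ for all $j$. Hence,
\begin{equation}\label{eq:tail}
\E\beta_{k+j}\le\E f_{k+j}\le p^{\binom{|j|}2}F_n\quad\text{for all }j.
\end{equation}
By Lemma~\ref{lem:var}, $f_k\approx F_n$. By~\eqref{eq:ratio}, $p/c_n\sim1/\rho_{k-1}<1$. It suffices to prove the theorem along subsequences on which
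\[
p\to s\in[0,1),\qquad c_n\to c\in[0,1],\qquad p/c_n\to c'\in[0,1].
\]
Note that $cc'=s$.

Suppose that $s>0$. Then, $s\le c\le1$, and $(C_n,k+j)$ is in the $(cs^j,s)$-regime for every fixed $j$. For $j\neq0$, we have $cs^j\notin(s,1)$. Theorem~\ref{thm:main} therefore gives $\beta_{k+j}\approx0$, and~\eqref{eq:tail} allows us to sum over $j\neq0$. It also gives $\beta_k\approx\Theta(c,s)F_n$. Since $\Theta$ is continuous on $(0,\infty)\times(0,1)$, this case is complete.

Suppose that $s=0$. We claim that
\[
\rk d_k\approx f_{k+1}\approx cF_n\quad\text{and}\quad\rk d_{k-1}\approx f_{k-1}\approx c'F_n.
\]
The first claim is trivial if $c=0$. Otherwise, it follows from Lemma~\ref{lem:ratio} and Theorem~\ref{thm:main}~(2) in the $(c,0)$-regime. The second is trivial if $c'=0$. Otherwise, it follows in the same way, because $(C_n,k-1)$ is in the $(1/c',0)$-regime. By~\eqref{eq:betti}, we obtain $\beta_{k\pm1}\approx0$ and $\beta_k\approx(1-c-c')F_n$. The remaining Betti numbers have a negligible sum by~\eqref{eq:tail}. Finally, $\Theta(c_n,p)\to(1-c)(1-c')=1-c-c'$.
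\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Euler}]
The integers $n$ with $k_n=k$ form an interval whose end points are asymptotic to $kp^{-k}$ and $kp^{-k-1}$. On this interval, $c_n\sim np^{k+1}/k$. Hence, the set of $n$ with $c_n\notin[p+\delta,1-\delta]$ has upper density $O(\delta)$. Outside this set, $\Theta(c_n,p)$ is bounded away from zero.

Let $\eps_n\to0$ be positive numbers that bound both quantities in Theorem~\ref{thm:clique}. By the above, the set of $n$ with $\Theta(c_n,p)\ge\sqrt{\eps_n}$ has density one. Along this set, Markov's inequality gives $\sum_{j\neq k_n}\beta_j/\beta_{k_n}\to0$ in probability. Both claims follow, since $\tilde\chi=\sum_j(-1)^j\beta_j$.
\end{proof}

\section{Betti numbers over an arbitrary field}
In this section, $p\in(0,1)$ and the field $K$ are fixed, and $C_n\sim C(n,p)$. For $n\ge k+1$, we write $\rho(n,k)$ for $\rho_k$ and put
\[
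a(n,k)=a_K(n,k)\coloneqq\frac{\E[\rk d_k]}{\E f_k(C_n)}\le\rho(n,k),
\]
where the rank is taken over $K$. We regard $d_k$ as a matrix with rows indexed by $F_{k+1}(C_n)$ and columns indexed by $F_k(C_n)$. The plan is to show that, for a given value of $\rho$, the normalized rank is almost nondecreasing in the dimension.

\subsection{Comparison estimates}
\begin{lemma}\label{lem:Lip}
For $n,n'\ge k+1$, we have $|a(n,k)-a(n',k)|\le|\rho(n,k)-\rho(n',k)|$.
\end{lemma}
\begin{proof}
We may assume that $n'=n-1$. Choose a basis $I$ among the rows of $d_k$ and a basis $J$ among its columns. Deleting a vertex $v$ amounts to deleting the rows that contain $v$, after which the columns that contain $v$ are zero. The new rank is therefore at least $\#\{\sigma\in I\mid v\notin\sigma\}$ and at most $\#\{\tau\in J\mid v\notin\tau\}$. We average over $v$ and use $\E f_k(C_{n-1})=\frac{n-k-1}n\E f_k(C_n)$. This gives
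\[
\frac{n-k-2}{n-k-1}\,a(n,k)\le a(n-1,k)\le a(n,k).
\]
Finally, $a(n,k)/(n-k-1)\le\rho(n,k)/(n-k-1)=\rho(n,k)-\rho(n-1,k)$.
\end{proof}
\begin{lemma}\label{lem:mono}
Let $0\le l<k$, $n\ge k+1$, and $n'\ge l+1$. With $\rho\coloneqq\rho(n,k)$,
\[
a(n,k)\ge a(n',l)-|\rho-\rho(n',l)|-\sqrt{\frac{\rho+\rho^2}{l+2}}.
\]
\end{lemma}
\begin{proof}
Call the set of the $k-l$ largest vertices of a simplex its \textit{head}. For a clique $T$ of size $k-l$, let $V_T$ be the set of vertices smaller than $\min T$ that are adjacent to all of $T$. Each $k$-dimensional face of a $(k+1)$-simplex has either the same head or a head with a smaller sum. Hence, $d_k$ is block triangular when rows and columns are grouped by heads and sorted by these sums.

By~\eqref{eq:d}, the diagonal block of $T$ is the matrix $d_l$ of the clique complex induced on $V_T$. Given $V_T$ and the event that $T$ is a clique, this complex has the law $C(\#V_T,p)$. Its $l$-simplices correspond to the $k$-simplices of $C_n$ with head $T$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. Therefore,
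\[
\E[\rk d_k]\ge\E\Biggl[\sum_{\tau\in F_k(C_n)}a\bigl(\#V_{\mathrm{head}(\tau)},l\bigr)\Biggr].
\]
In other words, $a(n,k)\ge\E[a(N,l)]$. Here, $N\coloneqq\#V_{\mathrm{head}(\tau)}$, where $\tau$ is a uniformly random $(k+1)$-subset of $[n]$ and the graph is conditioned on $\tau$ being a clique.

To find the law of $N$, we may fix $\tau$ and instead order the vertices by independent uniform labels in $[0,1]$. The smallest label $B$ in the head has the beta distribution with parameters $l+2$ and $k-l$. Thus,
\[
\E B=\frac{l+2}{k+2}\quad\text{and}\quad\Var B\le\frac{(\E B)^2}{l+2}.
\]
Given $B$, the variable $N-l-1$ has the law $\Bin(n-k-1,Bp^{k-l})$. Since $\rho(N,l)=(N-l-1)p^{l+1}/(l+2)$, we obtain
\[
\E[\rho(N,l)]=\rho\quad\text{and}\quad\Var\rho(N,l)\le\frac{\rho+\rho^2}{l+2}.
\]
By Lemma~\ref{lem:Lip}, $a(N,l)\ge a(n',l)-|\rho(N,l)-\rho(n',l)|$. Taking expectations completes the proof.
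\end{proof}

\subsection{Proof of Theorem~\ref{thm:field}}
Let $(n_i,k_i)$ be a sequence with $n_i\to\infty$ and $\rho(n_i,k_i)\to c\in(0,\infty)$. Such sequences exist for every $c$, and they satisfy $k_i\to\infty$. Apply Lemma~\ref{lem:mono} with $(n,k)=(n_i,k_i)$ and $(n',l)=(n_j,k_j)$. Letting first $i\to\infty$ and then $j\to\infty$, we find that
\[
\liminf_{i\to\infty}a(n_i,k_i)\ge\limsup_{j\to\infty}a(n_j,k_j).
\]
Thus, $a(n_i,k_i)$ converges. Interleaving two sequences shows that the limit depends only on $c$, $p$, and $K$. We denote it by $R_K(c,p)$. By Lemma~\ref{lem:Lip}, it is $1$-Lipschitz in $c$.

Next, we show that the rank is concentrated. For a function $\phi$ of the graph and a pair of vertices $e$, let $\Delta_e\phi$ be the difference between the values of $\phi$ with and without the edge $e$. The Efron--Stein inequality states that
\[
\Var\phi\le p(1-p)\sum_e\E[(\Delta_e\phi)^2].
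\]
If $\phi$ is a polynomial of degree $D$ in the edge indicators, then the right-hand side is at most $D\Var\phi$ (see~\cite[Chapter~8]{OD} for both facts). Up to zero columns, adding the edge $e$ only appends $\Delta_ef_{k+1}$ rows to $d_k$. Hence, $0\le\Delta_e\rk d_k\le\Delta_ef_{k+1}$. By Lemma~\ref{lem:var},
\[
\Var(\rk d_k)\le\binom{k+2}2\Var f_{k+1}(C_n)=o\bigl((\E f_k(C_n))^2\bigr).
\]
It follows that $\rk d_k/\E f_k(C_n)\to R_K(c,p)$ in mean whenever $\rho_k\to c$. In that case, $\rho_{k-1}\to c/p$. By~\eqref{eq:betti}, the first assertion of the theorem holds with
\[
\Theta_K(c,p)\coloneqq1-R_K(c,p)-(p/c)R_K(c/p,p).
\]

In characteristic zero, the ranks agree with those over $\R$, so $R_K=R$ by Theorem~\ref{thm:main}~(2). Reduction modulo a prime cannot increase a rank, so $R_K\le R$ in general. Given $\eps>0$, choose $(n',l)$ such that
\[
a_\R(n',l)-|c-\rho(n',l)|-\sqrt{\frac{c+c^2}{l+2}}\ge R(c,p)-\eps.
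\]
Only finitely many integer matrices enter the definition of $a_K(n',l)$. Hence, $a_K(n',l)=a_\R(n',l)$ when the characteristic of $K$ is large enough. For such $K$, Lemma~\ref{lem:mono} gives $R_K(c,p)\ge R(c,p)-\eps$. The remaining assertions now follow from~\eqref{eq:R2}.\qed

\begin{thebibliography}{99}
\bibitem{AKS} K.~Adhikari, K.~Kumar, and K.~Saha, Semicircle law for multi-parameter random simplicial complexes, arXiv:2601.05748.
\bibitem{BBNR} M.~Berkooz, N.~Brukner, V.~Narovlansky, and A.~Raz, The double scaled limit of super-symmetric SYK models, J. High Energy Phys. 2020, no.~12, 110.
\bibitem{BLY} J.~Boruch, H.~W.~Lin, and C.~Yan, Exploring supersymmetric wormholes in $\mathcal N=2$ SYK with chords, J. High Energy Phys. 2023, no.~12, 151.
\bibitem{BS} M.~Bo\.zejko and R.~Speicher, An example of a generalized Brownian motion, Comm. Math. Phys. \textbf{137} (1991), 519--531.
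\bibitem{ES} L.~Erd\H os and D.~Schr\"oder, Phase transition in the density of states of quantum spin glasses, Math. Phys. Anal. Geom. \textbf{17} (2014), 441--464.
\bibitem{HK} M.~Hino and S.~Kanazawa, Limit theorems for persistent homology of multiparameter complex processes, arXiv:2610.12197.
\bibitem{ISV} M.~E.~H.~Ismail, D.~Stanton, and G.~Viennot, The combinatorics of $q$-Hermite polynomials and the Askey--Wilson integral, European J. Combin. \textbf{8} (1987), 379--392.
\bibitem{K09} M.~Kahle, Topology of random clique complexes, Discrete Math. \textbf{309} (2009), 1658--1671.
\bibitem{K14a} M.~Kahle, Sharp vanishing thresholds for cohomology of random flag complexes, Ann. of Math. (2) \textbf{179} (2014), 1085--1107.
\bibitem{K14b} M.~Kahle, Topology of random simplicial complexes: a survey, Contemp. Math. \textbf{620} (2014), 201--221.
\bibitem{Kan} S.~Kanazawa, Law of large numbers for Betti numbers of homogeneous and spatially independent random simplicial complexes, Random Structures Algorithms \textbf{60} (2022), 68--105.
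\bibitem{KR} A.~Knowles and R.~Rosenthal, Eigenvalue confinement and spectral gap for random simplicial complexes, Random Structures Algorithms \textbf{51} (2017), 506--537.
\bibitem{LP} N.~Linial and Y.~Peled, On the phase transition in random simplicial complexes, Ann. of Math. (2) \textbf{184} (2016), 745--773.
\bibitem{OD} R.~O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.
\end{thebibliography}
\end{document}
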